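# The storage bound for combinatorial batch codes by deleting one server

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Ruj and Roy proved a general lower bound on the total storage of a combinatorial batch code. They showed that it is attained in one range of parameters and attained to within one in another. We prove their bound, for all parameters, by a short induction on the number of servers. The only estimate used is $t(t-1)\ge 0$ for integers $t$. Rounding inside the induction gives a stronger bound with no further argument. We also verify both of their storage constructions with one exchange argument.

## 1. The theorem and its background

Batch codes were introduced by Ishai, Kushilevitz, Ostrovsky and Sahai [5]. We use the set-system formulation of Paterson, Stinson and Wei [8]. There are $n$ items and $m$ servers, and $X_i\subseteq[m]$ is the set of servers holding item $i$. Any request for at most $k$ items must be served by reading at most one item from each server.

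Fix $k$. A **code** is a list $X_1,\dots,X_n$ of subsets of $[m]$, with repetitions allowed, such that

> **(H)** every $T\subseteq[m]$ with $|T|\le k-1$ contains at most $|T|$ members of the list.

Members are counted with multiplicity, and the empty list is allowed. Condition (H) says that any $h\le k$ members have a union of size at least $h$. By Hall's theorem [4], this holds exactly when every choice of at most $k$ members has distinct representatives, which is the retrieval requirement. The lower bound uses only the obvious direction: $k-1$ servers cannot serve $k$ items.

The **storage** of a code is $N=\sum_i|X_i|$. Let $N(n,k,m)$ be its minimum over all codes with $n$ items and $m$ servers. Put

$$U_{m,c}=(k-1)\binom mc\Big/\binom{k-1}c .$$

**Theorem 1 (the lower bound).** *For all $1\le c<k\le m$ and $n\ge1$,*

$$N(n,k,m)\ \ge\ cn-\left\lfloor\frac{(k-c)(U_{m,c}-n)}{m-k+1}\right\rfloor .$$

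The main theorem of Bhattacharya, Ruj and Roy [1, Theorem 3.1] is the case where $n\le(k-1)\binom m{k-1}$ and $c$ is least with $n\le U_{m,c}$.

They also proved the following [1, Theorems 3.2 and 3.6]. Here $A(m,2h,w)$ is the largest size of a family of $w$-subsets of $[m]$ whose pairwise symmetric differences have size at least $2h$.

**Theorem 2 (tightness).** *Let $m\ge k$ and $d=m-k+1$.*

*(a) If $k\ge3$ and $\binom m{k-2}\le n\le(k-1)\binom m{k-1}$, then*

$$N(n,k,m)=(k-1)n-\left\lfloor\frac{(k-1)\binom m{k-1}-n}{d}\right\rfloor .$$

*(b) Let $k\ge5$ and $\binom m{k-2}-d\,A(m,4,k-3)\le n\le\binom m{k-2}$. Write $\binom m{k-2}-n=qd+r$ with $0\le r<d$. Then*

$$(k-2)n-2q-\lfloor 2r/d\rfloor\ \le\ N(n,k,m)\ \le\ (k-2)n-2q .$$

*The two bounds agree if $r<d/2$, and differ by one otherwise.*

### Previous work

Paterson, Stinson and Wei [8] determined $N(n,k,m)$ for $n\ge(k-1)\binom m{k-1}$. The formula in Theorem 2(a) appears in a preprint of Ruj and Roy [9], and Bujtás and Tuza [2] proved it independently of [1]. Silberstein and Gál [10] constructed further codes attaining Theorem 1.

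The simplest earlier proof of Theorem 1 that I know is the one in [1], which extends the method of [8]. It has three steps.

1. Let $A_i$ be the number of members of size $i$. Counting containments in all $(k-1)$-sets gives
$$\sum_{i<k}\binom{m-i}{k-1-i}A_i\le(k-1)\binom m{k-1}.$$
2. A separate lemma shows that
$$\binom{m-i}{k-1-i}\Big/\binom{m-c}{k-1-c}\ \ge\ 1+\frac{(m-k+1)(c-i)}{k-c}.$$
Its proof compares successive differences, using different binomial identities for $i<c$ and $i>c$.
3. The code is reduced to members of size at most $k$, and the two inequalities are combined, with a separate term for $A_k$.

The proof in [1] then optimizes over $c$, although the statement does not need this. Zhang, Yaakobi and Silberstein [11] extend the bound to multiset requests by the same argument. Chee, Kiah and Zhang [3] improve some bounds for multiset requests by linear programming.

### What is new

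The contribution is the proof in Section 2. It shows that the bound for $m$ servers follows from the same bound for $m-1$ servers by one quadratic identity. This replaces all three steps above. It needs no size distribution, no binomial inequality, no reduction of large members and no case distinction.

The proof also gives Corollary 3, which is never weaker than Theorem 1 and can exceed it by an arbitrarily large amount.

Averaging over one-point deletions is a classical method for families of sets of equal size, as in Johnson [6] and Katona, Nemetz and Simonovits [7]. The inequality $t(t-1)\ge0$ is also a standard device. The observation here is that the two together handle sets of arbitrary sizes and give exactly the storage bound.

The codes in Section 3 are those of [1]. Only their joint verification is new.

## 2. Proof of Theorem 1

Fix $1\le c<k$ and write $U_m=U_{m,c}$. By definition,

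$$U_{k-1}=k-1,\qquad mU_{m-1}=(m-c)U_m .$$

We show by induction on $m\ge k-1$ that every code on $m$ servers satisfies

$$W:=(k-c)n+(m-k+1)(cn-N)\ \le\ (k-c)U_m. \tag{1}$$

For $m\ge k$, solving (1) for the integer $cn-N$ gives the theorem.

For $m=k-1$, inequality (1) says $n\le k-1$, which is (H) with $T=[m]$.

Let $m\ge k$. Delete a server $s$ and discard every item that has a copy on it. What remains is a code on $m-1$ servers. Let $W_s$ be its value of $W$.

An item held by $c-t$ servers, where $t$ is an integer of either sign, contributes

$$w=k-c+(m-k+1)t$$

to $W$. It survives $m-c+t$ of the $m$ possible deletions, and each time contributes $w-t$ to $W_s$. Its total contribution to $\sum_sW_s$ is therefore

$$(m-c+t)(w-t)\ =\ (m-c)w+(m-k)\,t(t-1)\ \ge\ (m-c)w .$$

Summing over the items and using the induction hypothesis gives

$$(m-c)W\ \le\ \sum_{s=1}^mW_s\ \le\ m(k-c)U_{m-1}\ =\ (m-c)(k-c)U_m. \tag{2}$$

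Dividing by $m-c>0$ proves (1). ∎

## 3. Proof of Theorem 2

We treat both parts together, with the following choices.

| | $j$ | $c=k-j$ | $\lambda$ | family $\mathcal B$ of $(c-1)$-sets |
|---|---|---|---|---|
| (a) | $1$ | $k-1$ | $k-1$ | all $(k-2)$-sets |
| (b) | $2$ | $k-2$ | $1$ | a family attaining $A(m,4,k-3)$ |

In both cases $j\le c-1$, and each $c$-set contains at most $\lambda$ sets of $\mathcal B$. Put $U=U_{m,c}=\lambda\binom mc$. The hypothesis on $n$ says

$$0\le U-n\le d\,|\mathcal B| ,$$

where in (a) we use $(k-1)\binom m{k-1}=(d+1)\binom m{k-2}$. Write $U-n=qd+r$ with $0\le r<d$.

**Construction.** Start with $\lambda$ copies of every $c$-set. This list has $U$ members, and every $(k-1)$-set contains exactly $k-1$ of them. For $B\in\mathcal B$, the *exchange at $B$* is:

> Remove one copy of each of the $m-c+1=d+j$ sets of size $c$ containing $B$, and insert $j$ copies of $B$.

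Each $c$-set contains at most $\lambda$ sets of $\mathcal B$, so there are enough copies to make every exchange once. Make $q$ distinct exchanges. Each shortens the list by $d$.

Now discard $r$ members of size $c$. This is possible because, if $r>0$, then $q<|\mathcal B|$ and the $d+j$ members needed for an unused exchange are still present. The resulting list has $n$ members and storage $cn-jq$.

**Condition (H).** In the exchange at $B$, a $(k-1)$-set containing $B$ loses $(k-1)-|B|=j$ members and gains $j$. Other $(k-1)$-sets are unaffected. So every $(k-1)$-set contains at most $k-1$ members of the final list.

Let $|T|\le k-2$. Two distinct sets of $\mathcal B$ have a union of size at least $k-1$, so $T$ contains at most one of them. The only possible $c$-set inside $T$ is $T$ itself. This occurs only in (b), where $T$ starts with one copy and loses it if an exchange is made inside $T$. Hence $T$ contains at most $j$ members. If it contains any, then $|T|\ge c-1\ge j$. This proves (H).

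**Conclusion.** The construction and Theorem 1 give

$$cn-jq-\lfloor jr/d\rfloor\ \le\ N(n,k,m)\ \le\ cn-jq .$$

This is (a) when $j=1$ and (b) when $j=2$. ∎

## 4. A stronger bound from the same proof

Since $W$ is an integer, we may round down at each step of the induction, as in Johnson's bound [6].

**Corollary 3.** *Let $1\le c<k\le m$. Define*

$$J_{k-1}=(k-c)(k-1),\qquad J_\ell=\left\lfloor\frac{\ell\,J_{\ell-1}}{\ell-c}\right\rfloor\quad(\ell\ge k).$$

*Then $J_m\le(k-c)U_{m,c}$, and for every $n\ge 1$,*

$$N(n,k,m)\ \ge\ cn-\left\lfloor\frac{J_m-(k-c)n}{m-k+1}\right\rfloor .$$

*Proof.* Without the floors, the recursion produces $(k-c)U_{m,c}$. This gives the first assertion.

For the second, we show $W\le J_m$ by induction. The base case is unchanged. The first inequality of (2) gives $(m-c)W\le mJ_{m-1}$, so the integer $W$ is at most $J_m$. Now solve for $cn-N$. ∎

**Example.** Take $k=6$ and $c=3$. Then $J_5,J_6,J_7,J_8$ are $15,30,52,83$, whereas $3U_{8,3}=84$. For $15\le n\le28$, the bound of [1] is $N(n,6,8)\ge4n-28$. Corollary 3 gives $N(n,6,8)\ge4n-27$.

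The gain grows without bound. The recursion shows that $J_m/\binom m3$ is nonincreasing, so for $m\ge7$,

$$3U_{m,3}-J_m\ \ge\ \left(\frac32-\frac{52}{35}\right)\binom m3=\frac1{70}\binom m3 .$$

Thus, throughout the range $U_{m,2}<n\le U_{m,3}$, Corollary 3 exceeds the bound of [1] by at least

$$\left\lfloor\frac{1}{70(m-5)}\binom m3\right\rfloor .$$

This comparison is with [1] only. I do not claim that Corollary 3 improves on bounds obtained by other methods for particular parameters.
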